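# Model Comparison for Positive Horn Logic Is N2ExpTime-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positive Horn logic, the fragment of first-order logic built from atoms with ∧, ∃ and ∀, is the language of quantified constraint satisfaction. Its model containment problem asks whether every positive Horn sentence true in one finite structure is true in another. In 2008, Chen, Madelaine and Martin showed that this problem is NP-hard and in N2ExpTime. We close the gap by proving N2ExpTime-completeness. The lower bound holds when the first structure is a fixed two-element structure with one relation, and also when it is a fixed digraph. The proof can be read in terms of set-to-element games like those of Jung, Papacchini, Wolter and Zakharyaschev for Horn description logics. We further show that model equivalence is N2ExpTime-complete, that positive Horn definability and learning by example are coN2ExpTime-complete, and that containment with a fixed second structure is in NExpTime and can be NExpTime-complete.

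## I. Introduction

Quantified constraint satisfaction extends constraint satisfaction by universal quantifiers. Its instances are the *positive Horn* (pH) sentences, and each finite structure $\mathfrak A$ determines the set $\mathrm{QCSP}(\mathfrak A)$ of pH-sentences true in it. Two questions arise whenever such structures are compared or simplified:

*Containment:* given $\mathfrak A$ and $\mathfrak B$, is $\mathrm{QCSP}(\mathfrak A)\subseteq\mathrm{QCSP}(\mathfrak B)$?

*Definability:* given $\mathfrak A$ and a relation $P$, does some pH-formula define $P$ in $\mathfrak A$?

Without universal quantifiers, both are well understood. Containment amounts to the existence of a homomorphism and is NP-complete, and definability is coNExpTime-complete [14].

With universal quantifiers, Chen, Madelaine and Martin [7] proved that containment holds iff some power $\mathfrak A^r$ maps homomorphically *onto* $\mathfrak B$, and that $r=|A|^{|B|}$ suffices. This places the problem in N2ExpTime. Their lower bound is NP-hardness and, to our knowledge, neither bound has been improved since. The aim of this paper is to determine the exact complexity. We show the following.

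1. Containment and equivalence are N2ExpTime-complete. For the lower bounds, $\mathfrak A$ can be fixed to be the set $\{0,1\}$ with the graph of *if-then-else*, or a digraph with 29 vertices.
2. Definability and learning by example are coN2ExpTime-complete.
3. The least exponent $r$ can be $2^{\Omega(|B|)}$ with $|A|=2$. The examples in [7] require $r\ge|A|$ with $|B|=2$.
4. For fixed $\mathfrak B$, containment is in NExpTime, and it is NExpTime-complete for some digraph $\mathfrak B$.

Our construction resembles an idea of Jung, Papacchini, Wolter and Zakharyaschev [8]. Because Horn languages lack disjunction, their model comparison games for Horn description logics compare a *set* of elements with a single element. This is also the source of their ExpTime lower bound: the set stores a tape, one cell per member, while the single element runs through a small control structure.

In the corresponding game for pH, the set consists of tuples, and each move for a universal quantifier multiplies its size by $|A|$. After $n$ such moves over a two-element structure, the set provides $2^n$ cells. Each move for an existential quantifier then writes a word of length $2^n$ and obliges the opponent to colour it with an element of $\mathfrak B$. The task is to design a structure $\mathfrak B$ of polynomial size that recognizes which of these doubly exponentially many words are neighbours in a grid and ignores all other moves.

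**Related Work.** Back-and-forth arguments for Horn sentences go back to Keisler [10]. The characterization of containment by surjective homomorphisms is from [7], and that of definability by surjective polymorphisms is from [2]. The operations on sets of tuples in our game are familiar from team semantics [13].

Willard [14] introduced the encoding of exponential tilings in products. We use the version of ten Cate and Dalmau [5] for result 4. The closest precursor of result 1 is Kozik's finite algebra that generates a variety with a 2ExpTime-complete membership problem [11]. It also uses term functions to store exponentially long words. There, a homomorphism is determined by its values on generators, whereas here it guesses a solution to a constraint system.

Entailment between pH-*sentences* is a different problem, which we do not consider; see [3], [7], and also [6].

## II. Preliminaries

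Structures $\mathfrak A,\mathfrak B,\dots$ are finite and relational, with non-empty domains $A,B,\dots$. Relations are given as lists of tuples. A *pH-formula* is built from atoms, including equalities, using $\wedge$, $\exists$ and $\forall$.

For a finite non-empty set $I$, the *power* $\mathfrak A^I$ consists of all functions $I\to A$, with the relations holding coordinatewise. We write $h\colon\mathfrak A\twoheadrightarrow\mathfrak B$ if $h$ is a homomorphism that maps $A$ onto $B$. It is standard that pH-formulas are preserved under products and surjective homomorphisms. If $\mathfrak A^r\twoheadrightarrow\mathfrak B$, then composing with a projection gives the same for every larger exponent.

**Definition 1 (pH indistinguishability).** Let $k\ge0$, $\emptyset\ne X\subseteq A^k$ and $\mathbf b\in B^k$. We write

- $\mathfrak A,X\le\mathfrak B,\mathbf b$ if every pH-formula true in $\mathfrak A$ of all tuples in $X$ is true in $\mathfrak B$ of $\mathbf b$;
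- $\mathfrak A\le\mathfrak B$ for the case $k=0$, that is, for $\mathrm{QCSP}(\mathfrak A)\subseteq\mathrm{QCSP}(\mathfrak B)$;
- $\mathfrak A\equiv\mathfrak B$ if $\mathfrak A\le\mathfrak B$ and $\mathfrak B\le\mathfrak A$.

A *domino system* is a triple $(T,H,V)$ with $T$ finite and $H,V\subseteq T^2$. An *$m$-tiling with initial condition* $t_0\dots t_{n-1}\in T^n$ is a map $\tau\colon\mathbb Z_m^2\to T$ such that $\tau(j,0)=t_j$ for $j<n$ and, for all $i,j$,
$$(\tau(i,j),\tau(i+1,j))\in H,\qquad(\tau(i,j),\tau(i,j+1))\in V.$$
We use a standard consequence of [1, Theorem 6.1.2]; for the doubly exponential case, see also [9].

**Theorem 1 (tiling).** *There is a domino system for which it is NExpTime-hard to decide, given $t_0\dots t_{n-1}$, whether a $2^n$-tiling with this initial condition exists. There is also a domino system for which the same problem for $2^{2^n}$-tilings is N2ExpTime-hard.*

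## III. Simulations for Positive Horn Logic

We first adapt the Horn simulations of [8]. No subgame for the premises of implications is needed, as pH has no implications.

**Definition 2 (pH simulation).** A *pH simulation* between $\mathfrak A$ and $\mathfrak B$ is a set $Z$ of pairs $(X,\mathbf b)$ as in Definition 1, with varying $k$, such that the following hold for all $(X,\mathbf b)\in Z$:

- (*atom*) every atom true of all tuples in $X$ is true of $\mathbf b$;
- (*forth*) for every $f\colon X\to A$, there is $b\in B$ with $(\{\mathbf a f(\mathbf a)\mid\mathbf a\in X\},\mathbf bb)\in Z$;
- (*back*) for every $b\in B$, we have $(X\times A,\mathbf bb)\in Z$.

In game terms, player 1 chooses $f$ in (*forth*) and $b$ in (*back*), and player 2 answers the (*forth*) moves. Apart from the game formulation, the next theorem is essentially contained in [2], [7].

**Theorem 2 (Ehrenfeucht–Fraïssé game for pH).** *The following conditions are equivalent:*

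1. *$\mathfrak A,X\le\mathfrak B,\mathbf b$;*
2. *some pH simulation contains $(X,\mathbf b)$;*
3. *for $r=|X|\cdot|A|^{|B|}$, there are $h\colon\mathfrak A^r\twoheadrightarrow\mathfrak B$ and $\mathbf a_1,\dots,\mathbf a_r\in X$ with $h(\mathbf a_1,\dots,\mathbf a_r)=\mathbf b$, where $h$ is applied componentwise;*
4. *the statement in (3) holds for some $r\ge1$.*

*Proof.* (1) ⇒ (2). Let $Z$ consist of all pairs that satisfy (1). Condition (*atom*) is immediate. Suppose (*forth*) fails for $f$. For each $b\in B$, take a pH-formula $\varphi_b(\mathbf x,y)$ true of all $\mathbf af(\mathbf a)$ and false of $\mathbf bb$. Then $\exists y\bigwedge_b\varphi_b$ is true throughout $X$ and false of $\mathbf b$, a contradiction. For (*back*), if $\varphi$ is true throughout $X\times A$, then $\forall y\,\varphi$ is true throughout $X$, and hence of $\mathbf b$.

(2) ⇒ (3). Let $\mathbf c$ list the elements of $B$. Applying (*back*) to each of them leads to the position $(I,\mathbf{bc})$ with $I=X\times A^{|B|}$. A (*forth*) move extends each tuple in exactly one way, so the current set stays in bijection with $I$. Player 1 can therefore play all functions $f\colon I\to A$ in turn. Let $h(f)$ be the answer to $f$.

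By (*atom*) in the final position, $h$ is a homomorphism $\mathfrak A^I\to\mathfrak B$. By the same condition for equalities, it maps the $j$th projection of $I$ to the $j$th entry of $\mathbf{bc}$. This gives (3).

The implication (3) ⇒ (4) is trivial, and (4) ⇒ (1) follows from preservation under products and surjective homomorphisms. ∎

Equality does not affect containment if $|A|\ge2$. In that case the projections in $\mathfrak A^I$, for $I=A^{|B|}$, are distinct. Take the conjunction of all relational facts of $\mathfrak A^I$, quantify the projections universally, and then quantify the other elements existentially. This equality-free sentence is true in $\mathfrak A$, and its truth in $\mathfrak B$ yields $\mathfrak A^I\twoheadrightarrow\mathfrak B$.

The following example shows how $\equiv$ differs from homomorphic equivalence.

**Example 1.** Let $C_j$ be the directed cycle of length $j$, and consider the disjoint unions
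$$\mathfrak A_1=C_1+C_2+C_3,\qquad\mathfrak A_2=C_1+C_6,\qquad\mathfrak A=C_1+C_2+C_3+C_6.$$
A large power of any of them has many components $C_6$. It maps onto each of the three, by covering the cycles with such components and sending everything else to the loop. Thus $\mathfrak A_1\equiv\mathfrak A\equiv\mathfrak A_2$.

A proper subgraph of $\mathfrak A_1$ or $\mathfrak A_2$ that satisfies $\exists x\,E(x,x)$ and $\forall x\exists y\,E(x,y)$ is one of $C_1$, $C_1+C_2$ and $C_1+C_3$. For $j=2$ or $j=3$, it satisfies the pH-sentence saying that every vertex lies on a closed walk of length $j$. Both sentences fail in $\mathfrak A$. So $\mathfrak A_1$ and $\mathfrak A_2$ are non-isomorphic minimal subgraphs equivalent to $\mathfrak A$. In the terminology of [7], [12], *Q-cores* are not unique.

## IV. Complexity of Model Indistinguishability

*Containment* and *equivalence* are the problems of deciding $\mathfrak A\le\mathfrak B$ and $\mathfrak A\equiv\mathfrak B$. *Learning by example* is the following problem.

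**Input:** a structure $\mathfrak A$ and sets $P,N\subseteq A^k$ with $P\neq\emptyset$.

**Question:** is some pH-formula true of all tuples in $P$ and of none in $N$?

In *definability*, only $\mathfrak A$ and $P$ are given, and $N=A^k\setminus P$.

For $a,b,c\in\{0,1\}$, let $\langle a,b,c\rangle$ be $b$ if $a=0$, and $c$ if $a=1$. Let $\mathfrak M$ be the structure with domain $\{0,1\}$ and the single relation
$$M=\{(a,b,c,\langle a,b,c\rangle)\mid a,b,c\in\{0,1\}\}.$$

**Theorem 3.** *Containment and equivalence are N2ExpTime-complete, even if the first structure is $\mathfrak M$. Definability and learning by example are coN2ExpTime-complete, even for $k=1$ and a fixed vocabulary.*

For the upper bounds, the power in Theorem 2 (3) has doubly exponentially many elements and tuples, so $h$ can be guessed and verified in N2ExpTime. Equivalence consists of two containments. Since pH is closed under conjunction, $P$ cannot be separated from $N$ iff $\mathfrak A,P\le\mathfrak A,\mathbf b$ for some $\mathbf b\in N$, which we also guess.

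The next lemma derives all the lower bounds from the one for containment.

**Lemma 1.** *(i) $\mathfrak A\le\mathfrak B$ iff $\mathfrak A\equiv\mathfrak A\times\mathfrak B$.*

*(ii) From $\mathfrak A$ and $\mathfrak B$, one can construct in polynomial time a structure $\mathfrak C$ with two additional binary relations, and a non-empty $P\subseteq C$, such that $P$ is pH-definable in $\mathfrak C$ iff $\mathfrak A\not\le\mathfrak B$.*

*Proof.* (i) A pH-sentence holds in a product iff it holds in both factors.

(ii) Let $\mathfrak C$ be the disjoint union of three *parts*: $\mathfrak A$, $\mathfrak B$, and a point $\bullet$ at which all relations hold. Let $E(x,y)$ hold iff $x$ and $y$ are in the same part. Let $D(x,y)$ hold iff $x=y$ or they are in different parts. Put $P=A\cup\{\bullet\}$.

Suppose a pH-sentence $\varphi$ is true in $\mathfrak A$ and false in $\mathfrak B$. With fresh variables $z$ and $y'$, recursively replace
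$$\exists y\,\psi\ \text{ by }\ \exists y\,(E(z,y)\wedge\psi),\qquad\forall y\,\psi\ \text{ by }\ \forall y'\exists y\,(E(z,y)\wedge D(y',y)\wedge\psi).$$
If $y'$ lies in the part of $z$, then $y=y'$ is forced. Otherwise $y$ may be any element of that part. So the new formula says that the part of $z$ satisfies $\varphi$. As $\{\bullet\}$ satisfies all pH-sentences, it defines $P$.

Conversely, let $h\colon\mathfrak A^r\twoheadrightarrow\mathfrak B$ with $r\ge2$. The $E$-classes of $\mathfrak C^r$ are the products of parts. Define $f\colon C^r\to C$ to be $h$ on $A^r$, the first projection on $A\times\{\bullet\}^{r-1}$, and $\bullet$ elsewhere. It is surjective and preserves $E$ and the original relations.

It also preserves $D$. Indeed, $D$-related tuples in one class are equal, while tuples in different classes are sent to different parts or both to $\bullet$. Since $f$ sends $A^r\subseteq P^r$ outside $P$, Theorem 2 shows that $P$ is not definable. ∎

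It thus suffices to prove that deciding $\mathfrak M\le\mathfrak B$ is N2ExpTime-hard. We go through an intermediate problem. A *bit word* is a word over $\{0,1\}$, and a *pair word* is a word over $\{0,1\}^2$. A word has *level* $i$ if its length is $2^i$. For bit words $v,v'$ of equal length, $v\otimes v'$ is the pair word with letters $(v_j,v'_j)$.

**Definition 3 (layered system).** A *layered system* $\mathcal S$ of height $n$ consists of

- a finite non-empty set $T$ of *colours* and finite sets $Q_0,\dots,Q_n$ of *states*;
- maps $\mathrm{st}\colon\{0,1\}^2\to Q_0$ and $\delta_i\colon Q_i^2\to Q_{i+1}$ for $i<n$;
- a relation $C_q\subseteq T^2$ for each $q\in Q_n$.

For pair words $w,w'$ of level $i<n$, put $\mathrm{st}(ww')=\delta_i(\mathrm{st}(w),\mathrm{st}(w'))$. A *solution* is a map $\tau$ from the bit words of level $n$ to $T$ such that
$$(\tau(v),\tau(v'))\in C_{\mathrm{st}(v\otimes v')}\quad\text{for all }v,v'.$$

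We assume that every state in $Q_i$ is the state of some word of level $i$. The other states can be removed, level by level, in polynomial time.

**Lemma 2.** *Solvability of layered systems is N2ExpTime-hard.*

*Proof.* We reduce from $2^{2^n}$-tiling with initial condition $t_0\dots t_{n-1}$, using height $n+1$ and the tiles as colours. Read bit words as numbers, least significant bit first. On levels $i\le n$, let the state of $v\otimes v'$ be

- the number $j$ if $v=v'=j<n$, and $\mathsf{eq}$ if $v=v'\ge n$ (the *diagonal* states);
- $\mathsf{inc}$ if $v'=v+1$;
- $\mathsf{wrap}$ if $v=1\cdots1$ and $v'=0\cdots0$;
- $\mathsf{no}$ otherwise.

The states $q,q'$ of two words of level $i<n$ determine the state of their concatenation. If both are diagonal, it is $q+2^{2^i}q'$ when both are numbers and this value is below $n$, and it is $\mathsf{eq}$ otherwise. It is $\mathsf{inc}$ if $q=\mathsf{inc}$ and $q'$ is diagonal, or if $(q,q')=(\mathsf{wrap},\mathsf{inc})$. It is $\mathsf{wrap}$ if $q=q'=\mathsf{wrap}$, and $\mathsf{no}$ in all remaining cases. These tables can be computed in polynomial time.

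Identify a bit word of level $n+1$ with the point of the torus whose coordinates are its two halves. Put $\delta_n(q,q')=(q,q')$ and
$$C_{(q,q')}=\begin{cases}H&\text{if }q\in\{\mathsf{inc},\mathsf{wrap}\}\text{ and }q'\text{ is diagonal},\\ V&\text{if }q\text{ is diagonal and }q'\in\{\mathsf{inc},\mathsf{wrap}\},\\ \{(t_j,t_j)\}&\text{if }(q,q')=(j,0)\text{ for a number }j,\\ T^2&\text{otherwise.}\end{cases}$$
The solutions are exactly the required tilings. ∎

**Lemma 3.** *From a layered system $\mathcal S$, one can construct in polynomial time a structure $\mathfrak B_{\mathcal S}$ such that $\mathfrak M\le\mathfrak B_{\mathcal S}$ iff $\mathcal S$ has a solution.*

*Proof.* Let $\mathcal S$ have height $n$. In this proof, a *word* is a bit word or a pair word of some level $i\le n$. Give all bit words a new state $\circ$, and put $\delta_i(\circ,\circ)=\circ$. We leave $\delta_i$ undefined if exactly one argument is $\circ$.

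Take the set of Boolean variables
$$U=\{s,u_0,u_1,x_0,\dots,x_{n+1}\}\uplus T,$$
and let $\mathfrak F=\mathfrak M^{\{0,1\}^U}$. The elements of $\mathfrak F$ are the Boolean functions of $U$, and its relation is the graph of the pointwise operation $\langle\cdot,\cdot,\cdot\rangle$. They are the (*forth*) moves available to player 1 after one (*back*) move for each variable.

We encode each word $w$ by a function $[w]$. For letters, put
$$[a]=u_a,\qquad[(a,b)]=p_{ab},\quad\text{where }p_{ab}=\langle u_a,u_b,x_{n+1}\rangle.$$
For words $w,w'$ of the same kind and of level $i<n$, put $[ww']=\langle x_{i+1},[w],[w']\rangle$. Thus, for $w$ of level $i$, fixing $x_1,\dots,x_i$ to the binary digits of $j$ turns $[w]$ into the code of the letter $w_j$.

The code alone does not determine the level, since $[ww]=[w]$. We therefore use the assignments with $s=0$ to attach a tag. For $w$ of level $i$, let
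$$\lambda(w)=\langle s,\ x_0\vee\dots\vee x_i,\ [w]\rangle,\qquad\rho(w)=\langle s,\ x_{i+1},\ [w]\rangle.$$

*Claim 1.* For words $w,w'$ of the same kind and of level $i$, and bit words $v,v'$ of level $n$,
$$\rho(w)=\langle s,x_{i+1},\lambda(w)\rangle,\tag{1}$$
$$\lambda(ww')=\langle x_{i+1},\lambda(w),\rho(w')\rangle\quad\text{if }i<n,\tag{2}$$
$$\rho(v\otimes v')=\langle\rho(v),\rho(v'),x_{n+1}\rangle.\tag{3}$$

*Proof of claim.* Equation (1) is immediate. For $s=0$, equation (2) is an instance of $\langle x,y,x\rangle=y\vee x$, and (3) is an instance of $\langle x,x,x\rangle=x$. For $s=1$, equation (2) is the definition of $[ww']$, and (3) becomes the definition of $p_{ab}$ once $x_1,\dots,x_n$ are fixed.

*Claim 2.* The variables, the four functions $p_{ab}$, and the functions $\lambda(w)$ and $\rho(w)$, for all words $w$, are pairwise distinct.

*Proof of claim.* We have $p_{aa}=u_a\wedge x_{n+1}$. The functions $p_{01}$ and $p_{10}$ depend on all of $u_0,u_1,x_{n+1}$ and differ where these take the values $0,1,0$. So no $p_{ab}$ is a variable, the six letter codes are distinct, and each of them depends on $u_0$ or $u_1$.

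It follows that $\lambda(w)$ and $\rho(w)$ depend on $s$ and on some $u_a$. They are therefore neither variables nor among the $p_{ab}$. Setting $s=0$ reveals the level and whether the function is a $\lambda(w)$ or a $\rho(w)$. Setting $s=1$ then reveals every letter of $w$. This proves Claim 2.

We now define $\mathfrak B_{\mathcal S}$. Its elements are

- the variables in $U$ and the four $p_{ab}$;
- symbols $\mathsf L_{i,q}$ and $\mathsf R_{i,q}$ for $i\le n$ and $q\in Q_i\cup\{\circ\}$, except for $\mathsf R_{n,\circ}$;
- one further element $*$.

Its relation consists of *all* quadruples $(b_1,b_2,b_3,b_4)$ that obey the following rules.

- **(R1)** If $(b_1,b_2,b_3)=(u_a,u_b,x_{n+1})$, then $b_4=p_{ab}$.
- **(R2)** If $(b_1,b_2,b_3)=(s,x_0,[e])$ for a letter $e$, then $b_4=\mathsf L_{0,\mathrm{st}(e)}$.
- **(R3)** If $(b_1,b_2,b_3)=(s,x_{i+1},\mathsf L_{i,q})$, then $b_4\in T$ in the case $(i,q)=(n,\circ)$, and $b_4=\mathsf R_{i,q}$ otherwise.
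- **(R4)** If $(b_1,b_2,b_3)=(x_{i+1},\mathsf L_{i,q},\mathsf R_{i,q'})$ with $i<n$ and $\delta_i(q,q')$ defined, then $b_4=\mathsf L_{i+1,\delta_i(q,q')}$.
- **(R5)** If $b_1,b_2\in T$, $b_3=x_{n+1}$ and $b_4=\mathsf R_{n,q}$, then $(b_1,b_2)\in C_q$.

This structure can be constructed in polynomial time. We show that it is as required.

(⇒) By Theorem 2, there is $h\colon\mathfrak M^r\twoheadrightarrow\mathfrak B_{\mathcal S}$. Choose an $h$-preimage in $\{0,1\}^r$ of each variable. Coordinate by coordinate, these preimages form $r$ assignments $\alpha_1,\dots,\alpha_r\in\{0,1\}^U$. Then
$$g(f)=h(f(\alpha_1),\dots,f(\alpha_r))\tag{4}$$
defines a homomorphism $g\colon\mathfrak F\to\mathfrak B_{\mathcal S}$ that fixes every variable.

By (R1), $g$ fixes every $p_{ab}$. By (R2), $g(\lambda(e))=\mathsf L_{0,\mathrm{st}(e)}$ for all letters $e$. Induction on the level $i$ of $w$, using (1) with (R3) and (2) with (R4), gives
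$$g(\lambda(w))=\mathsf L_{i,\mathrm{st}(w)},\qquad g(\rho(w))=\mathsf R_{i,\mathrm{st}(w)}.\tag{5}$$
The one exception is that, for bit words $v$ of level $n$, the second equation is replaced by $g(\rho(v))\in T$. Put $\tau(v)=g(\rho(v))$. By (3), (5) and (R5), $\tau$ is a solution.

(⇐) Let $\tau$ be a solution. Define $g\colon\mathfrak F\to\mathfrak B_{\mathcal S}$ as follows. It fixes the variables and the $p_{ab}$. It sends $\rho(v)$ to $\tau(v)$ for bit words $v$ of level $n$, and is given by (5) on the remaining $\lambda(w)$ and $\rho(w)$. All other functions are sent to $*$.

By Claim 2, $g$ is well defined. It is surjective, because $T\subseteq U$, every state belongs to some word, and the constant functions are sent to $*$. Let $f_4=\langle f_1,f_2,f_3\rangle$. We check that $(g(f_1),\dots,g(f_4))$ obeys the rules.

The premises of (R1)–(R4) mention neither colours nor $*$. A variable outside $T$, or a $p_{ab}$, is its own only preimage. The preimages of $\mathsf L_{i,q}$ and $\mathsf R_{i,q}$ are the $\lambda(w)$ and the $\rho(w)$, respectively, with $w$ of level $i$ and state $q$. So (R1) and (R2) hold by the definitions of $p_{ab}$ and $\lambda(e)$, and (R3) and (R4) hold by (1) and (2).

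Suppose the premise of (R5) holds. Then $f_3=x_{n+1}$ and $f_4=\rho(w)$ for a pair word $w$ of level $n$ and state $q$. In particular, $f_4$ depends on no variable in $T$. Each of $f_1,f_2$ is either a variable in $T$ or of the form $\rho(v)$ for a bit word $v$ of level $n$. We exclude the first possibility.

- If $f_1=t\in T$, then $f_4$ becomes $x_{n+1}$ for $t=1$. For $t=0$, it becomes $0$ if $f_2=t$, and $f_2$ otherwise. Neither is $x_{n+1}$, so $f_4$ depends on $t$.
- If $f_1=\rho(v)$ and $f_2=t\in T$, then $f_4$ becomes $t$ for $s=x_{n+1}=0$, so again it depends on $t$.

Hence $f_1=\rho(v)$ and $f_2=\rho(v')$. By (3) and Claim 2, $w=v\otimes v'$, and so $(g(f_1),g(f_2))=(\tau(v),\tau(v'))\in C_q$.

Thus $g\colon\mathfrak F\twoheadrightarrow\mathfrak B_{\mathcal S}$, and $\mathfrak M\le\mathfrak B_{\mathcal S}$ by Theorem 2. ∎

Lemmas 1–3 complete the proof of Theorem 3. The same construction shows that the exponent in Theorem 2 has to grow exponentially with $|B|$.

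**Theorem 4 (size of the exponent).** *For every $n$, there is a structure $\mathfrak B_n$ with $7n+17$ elements such that $\mathfrak M\le\mathfrak B_n$, and $\mathfrak M^r\twoheadrightarrow\mathfrak B_n$ only if $r\ge2^n$.*

*Proof.* Let $\mathcal S$ have height $n$, two colours, and states $0,1$ on each level, where $\mathrm{st}(v\otimes v')$ is the parity of the Hamming distance of $v$ and $v'$. Let $C_0=T^2$, and let $C_1$ be inequality. Colouring words by the parity of their number of ones is a solution. The structure $\mathfrak B_n=\mathfrak B_{\mathcal S}$ has $(n+7)+4+(6n+5)+1$ elements.

Suppose $h\colon\mathfrak M^r\twoheadrightarrow\mathfrak B_n$ with $r<2^n$. Then some $j<2^n$ is not the value of $x_1,\dots,x_n$ under any of the assignments in (4). If $v$ and $v'$ differ only in position $j$, then $\rho(v)$ and $\rho(v')$ agree on all these assignments. The solution obtained from $h$ thus has $\tau(v)=\tau(v')$, which violates $C_1$. ∎

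## V. Digraphs and Fixed Structures

We next restrict the vocabulary to one binary relation and determine the effect of fixing either structure.

**Theorem 5.** *(i) There is a digraph $\mathfrak A$ with 29 vertices for which deciding $\mathfrak A\le\mathfrak B$ and deciding $\mathfrak A\equiv\mathfrak B$, given a digraph $\mathfrak B$, are N2ExpTime-complete.*

*(ii) For every fixed $\mathfrak B$, deciding $\mathfrak A\le\mathfrak B$, given $\mathfrak A$, is in NExpTime. For some digraph $\mathfrak B$, it is NExpTime-complete.*

The usual encodings of structures by digraphs, such as [4], are designed for existential sentences. Here, universal quantifiers also range over auxiliary vertices, and these vertices must be covered by the homomorphism. We deal with this by adding vertices that stand for *sets* of sorts, joined using the two liftings of a relation to sets that occur in [8].

**Lemma 4.** *Fix $k\geq1$. For structures with a single non-empty $k$-ary relation $M$, there are polynomial-time constructions $G$ and $G^+$ of digraphs such that $\mathfrak A\le\mathfrak B$ iff $G(\mathfrak A)\le G^+(\mathfrak B)$.*

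*Proof.* Let $m=k+1$. The vertices of $G(\mathfrak A)$ are

- the pairs $(a,j)$ with $a\in A$ and $j\in\{0,\dots,k,\mathsf g\}$, of *sort* $j$;
- the tuples $\mathbf t\in M^{\mathfrak A}$, of sort $m$;
- vertices $c,e_1,e_2,d_0,\dots,d_m$, each forming a sort of its own.

Its edges are

- **(E1)** $\mathbf t\to(t_j,j)$ and $(a,j)\to(a,0)$, for $1\le j\le k$;
- **(E2)** $(a,\mathsf g)\to(a,\mathsf g)$ and $(a,\mathsf g)\to(a,0)$;
- **(E3)** $d_j\to c$ and $d_j\to v\to d_j$, for $j\le m$ and all $v$ of sort $j$, and $d_j\to d_{j+1}$, for $j<m$;
- **(E4)** $e_1\to e_1$, $e_2\to e_2$, and $c\to v$ for all $v$ whose sort is neither $c$ nor $\mathsf g$.

These edges induce a digraph on the set $\Omega$ of sorts, which does not depend on $\mathfrak A$. Let $\mathrm{out}(i)$ and $\mathrm{in}(i)$ be the sets of successors and predecessors of a sort $i$. For $Y,Y'\subseteq\Omega$, write $Y\rightsquigarrow Y'$ if every sort in $Y$ has a successor in $Y'$ and every sort in $Y'$ has a predecessor in $Y$.

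To obtain $G^+(\mathfrak B)$, add to $G(\mathfrak B)$ a new vertex $Y$ for each $Y\subsetneq\Omega$ with $|Y|\ge2$. Put $\sigma(Y)=Y$, and $\sigma(v)=\{i\}$ for an old vertex $v$ of sort $i$. Every vertex $v$ has the *profile* $\sigma(v)$, and the vertices of sort $m$ have $\Omega$ as a second profile. Add an edge $v\to v'$ whenever $v$ and $v'$ have profiles $Y\rightsquigarrow Y'$ that are not both singletons.

No set $\mathrm{out}(i)$ or $\mathrm{in}(i)$ equals $\Omega$. So $\rightsquigarrow$ never relates $\Omega$ to a singleton, in either direction. This has two consequences in $G^+(\mathfrak B)$.

- **(P1)** New edges between old vertices occur only within sort $m$.
- **(P2)** If $v$ is an old vertex of sort $i\ne m$, then $v\to v'$ implies $\sigma(v')\subseteq\mathrm{out}(i)$, and $v'\to v$ implies $\sigma(v')\subseteq\mathrm{in}(i)$.

(⇒) Let $h\colon\mathfrak A^r\twoheadrightarrow\mathfrak B$. Take $r$ so large that at least $|M^{\mathfrak B}|$ vertices of $G(\mathfrak A)^r$ have entries of all sorts. We map each vertex of $G(\mathfrak A)^r$ according to the set $Y$ of sorts of its entries.

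- If $Y$ is a singleton, map it to the vertex of that sort obtained by applying $h$, componentwise in the case of sort $m$. For one-vertex sorts there is no choice.
- If $1<|Y|<|\Omega|$, map it to $Y$.
- Map the vertices with $Y=\Omega$ onto $M^{\mathfrak B}$ in any way.

This map is surjective, and the image of each vertex has its set $Y$ as a profile. An edge of the power between vertices with sort sets $Y$ and $Y'$ implies $Y\rightsquigarrow Y'$. Hence it is preserved if $Y$ and $Y'$ are not both singletons. If they are, it is preserved because (E1) and (E2) are given by equalities between components, while (E3) and (E4) depend only on sorts. So $G(\mathfrak A)\le G^+(\mathfrak B)$.

(⇐) Let $\varphi$ be a pH-sentence true in $\mathfrak A$. With fresh variables $z,z_0,\dots,z_m$, put
$$S_j(y)=E(z,y)\wedge E(z_j,y)\wedge E(y,z_j).$$
We have $\mathrm{out}(c)\cap\mathrm{out}(d_j)\cap\mathrm{in}(d_j)=\{j\}$. By (P2), under the *intended assignment* $z=c$, $z_j=d_j$, the formula $S_j$ defines sort $j$ in both digraphs. Obtain $\varphi'$ from $\varphi$ by the recursive replacements
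$$\begin{aligned}M(y_1,\dots,y_k)&\ \mapsto\ \exists t\,y_1'\dots y_k'\,\Big(S_m(t)\wedge\bigwedge_{j=1}^k\big(S_j(y_j')\wedge E(t,y_j')\wedge E(y_j',y_j)\big)\Big),\\ \exists y\,\psi&\ \mapsto\ \exists y\,(S_0(y)\wedge\psi'),\\ \forall y\,\psi&\ \mapsto\ \forall x\exists w\exists y\,(E(w,x)\wedge E(w,y)\wedge S_0(y)\wedge\psi'),\end{aligned}$$
with fresh auxiliary variables. Let $\Phi$ be the sentence
$$\exists z\,z_0\dots z_m\Big(\forall x\exists w\,(E(x,w)\wedge E(z,w))\wedge\bigwedge_{j\le m}E(z_j,z)\wedge\bigwedge_{j<m}E(z_j,z_{j+1})\wedge\varphi'\Big).$$

The intended assignment witnesses $\Phi$ in $G(\mathfrak A)$. Indeed, every vertex shares a successor with $c$. Moreover, every vertex $x$ has a predecessor with a successor of sort $0$: take $x$ itself if it has sort $\mathsf g$, take $d_0$ if $x=c$, and take $c$ otherwise. So, identifying $a$ with $(a,0)$, truth of a subformula $\psi$ in $\mathfrak A$ implies truth of $\psi'$ in $G(\mathfrak A)$, by induction on $\psi$.

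By assumption, $\Phi$ then holds in $G^+(\mathfrak B)$. We show that its witnesses are the intended ones. By (P2), the only successor of $e_i$ is $e_i$. Taking $x=e_1$ and $x=e_2$ in the first conjunct gives
$$\sigma(z)\subseteq\{e_1,c\}\cap\{e_2,c\},$$
so $z=c$. Hence $\sigma(z_j)\subseteq\mathrm{in}(c)=\{d_0,\dots,d_m\}$, and $\sigma(z_0)\rightsquigarrow\dots\rightsquigarrow\sigma(z_m)$. Every sort in $\sigma(z_j)$ therefore occurs at position $j$ of a directed walk of length $m$ within the path $d_0\to\dots\to d_m$. Thus $z_j=d_j$.

By (P1) and (P2), the only predecessor of $(b,\mathsf g)$ is $(b,\mathsf g)$, and its only successor of sort $0$ is $(b,0)$. So choosing $x=(b,\mathsf g)$ in the translation of $\forall y$ forces $y=(b,0)$. By (P1), the translation of $M$ defines $M^{\mathfrak B}$ on sort $0$. By induction, truth of $\psi'$ in $G^+(\mathfrak B)$ at vertices of sort $0$ implies truth of $\psi$ in $\mathfrak B$. In particular, $\mathfrak B\models\varphi$. ∎

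*Proof of Theorem 5.* (i) The digraph $G(\mathfrak M)$ has $12+8+9=29$ vertices. Apply Theorem 3, Lemma 4 and Lemma 1 (i).

(ii) For fixed $\mathfrak B$, the power in Theorem 2 (3) has exponential size, which gives the upper bound.

For the lower bound, we reduce from $2^n$-tiling for a fixed system $(T,H,V)$. We may assume $n\ge|T|$. Write the points of the torus as bit words of length $2n$. A *box* is a set of the form
$$\{(v,v')\mid(v_i,v'_i)\in K_i\text{ for }1\le i\le 2n\},\qquad K_i\subseteq\{0,1\}^2.$$
As in [5], each of the two successor relations is a union of boxes, one for each of the $n+1$ possible lengths of the carry. Each singleton $\{((j,0),(j,0))\}$ is a box too. We can therefore list boxes $K^1,\dots,K^\ell$ and relations $C^1,\dots,C^\ell$ from the fixed set
$$\mathcal C=\{H,V\}\cup\{\{(t,t)\}\mid t\in T\},$$
with $\ell=3n+2$, such that the tilings are the maps sending each $K^j$ into $C^j$.

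The vocabulary has binary symbols $\mathit{Start}$ and $\mathit{Next}$, and a ternary symbol $R_C$ for each $C\in\mathcal C$. The fixed structure $\mathfrak B$ has domain $T\uplus\{p\}$. In it, $\mathit{Start}(x,y)$ and $\mathit{Next}(x,y)$ both mean that $x=p$ implies $y=p$, and $R_C(x,y,z)$ means that $x=p$ implies $(y,z)\in C$.

The structure $\mathfrak A$ has elements $(i,e)$ with $1\le i\le2n$ and $e\in\{0,1,\beta_1,\dots,\beta_\ell\}$. Its relations are as follows.

- $\mathit{Start}$ consists of all pairs $((i,e),(i,\beta_1))$.
- $\mathit{Next}$ consists of all pairs $((i,\beta_j),(i,\beta_{j+1}))$.
- $R_C$ consists of all triples $((i,\beta_j),(i,a),(i,b))$ with $C^j=C$ and $(a,b)\in K^j_i$, and of the triple $((1,0),(1,0),(1,0))$, which keeps it non-empty.

Given a tiling $\tau$, define a map on $\mathfrak A^{2n}$. Send each tuple $((i,\beta_j))_{i\le2n}$ to $p$ and each tuple $((i,v_i))_{i\le 2n}$ to $\tau(v)$. Send the remaining tuples onto $T$ in any way. There are enough of them, as they include all constant tuples. Only facts whose first argument is sent to $p$ need checking. For $\mathit{Start}$ and $\mathit{Next}$, the second argument is then sent to $p$ as well. For $R_C$, the other two arguments encode a pair in a box $K^j$ with $C^j=C$. So $\mathfrak A^{2n}\twoheadrightarrow\mathfrak B$.

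Conversely, let $h\colon\mathfrak A^r\twoheadrightarrow\mathfrak B$, and take a preimage $((i_1,e_1),\dots,(i_r,e_r))$ of $p$. Preservation of $\mathit{Start}$ and $\mathit{Next}$ gives $h((i_1,\beta_j),\dots,(i_r,\beta_j))=p$ for all $j$. Hence
$$\tau(v)=h((i_1,v_{i_1}),\dots,(i_r,v_{i_r}))$$
sends each $K^j$ into $C^j$. Every point occurs in some box, so $\tau$ takes values in $T$ and is a tiling.

Finally, replace the relations of each structure by their Cartesian product. As the vocabulary is fixed and all relations are non-empty, this takes polynomial time and leaves the homomorphisms $\mathfrak A^r\to\mathfrak B$ unchanged. Lemma 4 then gives hardness for the fixed digraph $G^+(\mathfrak B)$. ∎

## VI. Conclusion and Outlook

We have shown that the N2ExpTime upper bound of Chen, Madelaine and Martin for model containment is optimal, and we have determined the complexity of equivalence, definability and learning by example for positive Horn logic. The game explains why the two structures play different roles. The number of (*back*) moves that player 1 needs is bounded by $|B|$. Fixing $\mathfrak B$ therefore keeps the sets polynomial in size and saves one exponential, while fixing $\mathfrak A$ saves nothing.

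Two questions remain. Lemma 4 relies on directed edges and loops, so it does not determine the complexity for undirected graphs. It would also be interesting to classify the structures $\mathfrak A$ by the complexity of deciding $\mathfrak A\le\mathfrak B$. By Theorem 3, such a classification reaches N2ExpTime already on two elements.
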